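\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}
\title{\bf String instantons of arbitrary degree and genus in $AdS_4\times CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fermionic zero modes and the unbroken supersymmetry of type IIA string instantons wrapping holomorphic curves of any degree $d$ and genus $g$ in $CP^3$. An immersed sphere has exactly $12d-2\rank G$ zero modes, where $G$ is an explicit antisymmetric matrix. For $d\ge2$ this number is generically $8d+8$, and it jumps where the Pfaffian of $G$ vanishes. A generic non-special curve of genus $g$ and degree $d\ge g+2$ has $8d+4g+8$ zero modes. Covers of a line preserve twelve supersymmetries, other horizontal curves of a twistor fibration $CP^3\to S^4$ preserve two, and all remaining curves preserve none.
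\end{abstract}

\section{Introduction}

Type IIA string theory on $AdS_4\times CP^3$, the dual of the ABJM model \cite{ABJM}, has a worldsheet instanton for every non-constant holomorphic map from a compact Riemann surface to $CP^3$. Cagnazzo, Sorokin and Wulff \cite{CSW} solved the fermionic equations for the simplest one, a line wrapped once. They found twelve zero modes, generated by the twelve supersymmetries which the instanton breaks. The number of bosonic zero modes is also twelve.

The line is now well understood. It accounts for the leading non-perturbative term in the ABJM free energy \cite{DMP}. Its one-loop partition function was obtained in \cite{GPM}, and that of its M2-brane lift in \cite{BGT,GM}. The two-loop correction was studied in \cite{Tseytlin}. These computations make use of the balance between bosonic and fermionic zero modes. Curves of higher degree were left aside in \cite{GPM}, and multiple covers were treated there by a conjecture.

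Two lines of work go further. Kurlyand \cite{Kurlyand} expressed the one-loop determinants of M2-branes preserving two internal Killing spinors through equivariant indices, and a localization formula for such branes was proposed in \cite{BGPS}. As we shall see, no holomorphic curve in $CP^3$ other than a line has this much supersymmetry. In geometry, half of the fermionic equations appear as one Fourier component of the deformation equation for the associative three-fold in $S^7$ lying over the curve. Kawai \cite{Kawai} and Moore \cite{Moore} solved that equation by representation theory for three homogeneous curves: the line, the conic and the twisted cubic.

A general curve is harder because the RR flux gives half of the fermions a mass. Their zero modes are eigenspinors with a prescribed \emph{non-zero} eigenvalue of a Dirac operator which depends on the induced metric. No index theorem counts them, and there is no symmetry with which to separate variables.

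The aim of this paper is to solve this problem. In a frame of Killing spinors the massive equation states that a certain one-form is closed, and it can then be integrated in terms of holomorphic data. An analogous reduction of a scalar eigenvalue problem is known in minimal surface theory \cite{MR,EK}. We obtain the following results for the number $n_F$ of fermionic zero modes.

\begin{enumerate}
\item For every holomorphic map, branched or not, $n_F$ is given by formula \eqref{master}. It equals $12$ for all covers of a line, of any degree and genus, and is at least $24$ otherwise.

\item Let $Z(z)\in\C^4$ be a polynomial defining an immersed sphere of degree $d$. Then
\be\label{main}
n_F=12d-2\rank G,\qquad
G(x,y)=\frac{\det\big(Z(x),Z'(x),Z(y),Z'(y)\big)}{(x-y)^3},
\ee
where $\rank G$ is the rank of the coefficient matrix of the polynomial $G$. For $d\geq2$ the generic value is $8d+8$. In every degree $d\geq3$ there is a non-empty hypersurface, $\Pf G=0$, on which additional modes appear.

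\item For every $g\geq 0$ and $d\ge g+2$, a generic curve with non-special hyperplane bundle has
\be\label{generic}
n_F=8d+4g+8 .
\ee
This exceeds the number of bosonic zero modes by $4g+4$.

\item A holomorphic instanton preserves $12$, $2$ or $0$ of the $24$ supersymmetries. The first case consists of the covers of a line, and the second of the other curves which are horizontal for a twistor fibration $CP^3\to S^4$.
\end{enumerate}

Section 2 recalls the quadratic action and Section 3 describes the bosonic solutions. The four results are derived in Section 4 and discussed in Section 5. Appendix A collects the facts about spinors that we need, and Appendix B contains the proof of \eqref{generic}.

\section{The superstring action at second order in fermions}

We start from the Wick rotated action of \cite{CSW}, which follows from the complete Green--Schwarz action of \cite{GSW}. With the $CP^3$ radius $R$ set to one, its fermionic part is
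\be\label{action}
S_F=T\int d^2\xi\;\Theta\big(\sqrt h\,h^{IJ}+i\varepsilon^{IJ}\Gamma_{11}\big)
\big[i\,e_I{}^A\Gamma_A\nabla_J\Theta-e_I{}^Ae_J{}^B\Gamma_A\cP_6\gamma^5\Gamma_B\Theta\big].
\ee
Here $\Gamma_{a'}=\gamma^5\otimes\gamma_{a'}$ along $CP^3$ and $\Gamma_{11}=\gamma^5\otimes\gamma_7$. The projector $\cP_6$ selects the 24 fermions $\vartheta$ associated with the supersymmetries of the background. The other eight are called $\upsilon$.

Let the string sit at a point of $AdS_4$, and let $i=1,2$ label an oriented orthonormal frame tangent to it. The field equation and the kappa-symmetry matrix are \cite{CSW}
\be\label{eom}
(1-\Gamma)\,\gamma^i\big(\nabla_i+i\cP_6\gamma_i\big)\Theta=0,\qquad
\Gamma=-i\gamma_1\gamma_2\,\gamma^5\gamma_7 .
\ee
The components with $\Gamma\Theta=\Theta$ are pure gauge.

By a \emph{zero mode} we mean a smooth solution of \eqref{eom} modulo kappa-symmetry. As in \cite{CSW}, $\Theta$ is complex and its conjugate does not appear, so $n_F$ is the complex dimension of the space of zero modes. The tangent plane of a holomorphic curve, and hence $\Gamma$, extends smoothly over branch points. We require $\Theta$ to be smooth at these points too.

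\section{String instantons wrapping holomorphic curves in $CP^3$}

\subsection{The bosonic solution}

Let $\Sigma$ be a compact connected Riemann surface of genus $g$, with canonical bundle $K$. A holomorphic map $\Sigma\to CP^3$ of degree $d\geq 1$ is given by four sections $Z=(Z^1,\dots,Z^4)$, without common zeros, of a line bundle $L$ of degree $d$. It solves the string equations and the Virasoro constraints, and its action is $d$ times that of the line. Anti-instantons have the opposite $\Gamma$. This only exchanges the two $AdS_4$ chiralities below, so we do not treat them separately.

Locally we normalize one component of $Z$ to one. At a branch point $z=0$ of order $b$ we then have
\be\label{branch}
Z'=z^bY,\qquad Z\wedge Y\neq0 .
\ee
A map without branch points is an immersion.

For an immersion, the bosonic zero modes are the four translations in $AdS_4$ and the holomorphic sections of the normal bundle $N$ \cite{Simons}. Suppose that $L$ is \emph{non-special}, $H^1(L)=0$, as it always is for $g=0$. The bundle $N$ has degree $4d+2g-2$ and is a quotient of $L^{\oplus4}$, so $H^1(N)=0$ and $h^0(N)=4d$. The number of real bosonic zero modes is then
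\be\label{nB}
n_B=8d+4 .
\ee

\subsection{Tangent lines}

Let $v_1,\dots,v_4$ be a unitary basis of $\C^4$. The space $U=\Lambda^2\C^4$ has a symmetric bilinear form defined by $u\wedge u'=\langle u,u'\rangle\,v_1\wedge v_2\wedge v_3\wedge v_4$. It also has an $SU(4)$-invariant complex conjugation, with $\overline{v_1\wedge v_2}=v_3\wedge v_4$, for which $\langle u,\bar u\rangle$ is the Hermitian norm squared. The symbol $\perp$ refers to the bilinear form.

The curve defines two holomorphic subbundles of the trivial bundle $U$,
\be
\cH=Z\wedge\C^4,\qquad \cA=\C\,Z\wedge Y,\qquad \cA\subset\cH=\cH^\perp\subset\cA^\perp ,
\ee
of ranks three and one. The bundle $\cA$ records the tangent line. For an immersion it is spanned by $a=Z\wedge Z'$, so that $\cA^*=K\otimes L^2$. We have $U=\cH\oplus\bar\cH$, and we denote by $Q$ the projector onto $\cH$ along $\bar\cH$.

For a section $h=Z\wedge w$ of $\cH$,
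\be\label{second}
dh=dZ\wedge w \mod \cH .
\ee
It follows that $dh$ takes values in $\cH$ if and only if $h$ is a section of $\cA$. Since $\cA^\perp=Z\wedge\C^4+Y\wedge\C^4$, it also follows that away from branch points
\be\label{iso}
h\mapsto h'\quad\text{induces an isomorphism}\quad \cH/\cA\;\to\;\cA^\perp/\cH .
\ee

Finally, unless the map covers a line, the fibres of $\cA$ span at least three dimensions in $U$. If they spanned only two, the tangent lines would form a pencil through a fixed point. The projection of the curve from that point would be constant, so the curve would be a line.

\section{Fermionic equations of motion and their zero modes}

\subsection{Restriction to the instanton}

Complete the tangent frame to a unitary frame of $CP^3$, with $J_{12}=J_{34}=J_{56}=1$ for the K\"ahler form. Introduce the commuting involutions $s_j=-i\gamma_{2j-1}\gamma_{2j}$, $j=1,2,3$. Then
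\be
\gamma_7=s_1s_2s_3,\qquad \Gamma=\gamma^5s_2s_3 ,
\ee
and $\upsilon$ consists of the components with $s_1=s_2=s_3$ (Appendix A). The tangent matrices $\gamma_i$ reverse $s_1$ and commute with $s_2$ and $s_3$.

Equation \eqref{eom} splits into two sectors $\Theta_\pm$ with $\gamma^5=\pm1$, and accordingly $n_F=n_++n_-$. In each sector the $AdS_4$ doublet index is a spectator. We suppress it and include a factor of two in the counts.

\paragraph{The sector $\Theta_-$.}
In the gauge $\Gamma\Theta=-\Theta$ we have $s_2=s_3$. The components with $s_1=s_2$ form $\upsilon$ and those with $s_1=-s_2$ form $\vartheta_-$. The $\gamma_i$ exchange these two types, so \eqref{eom} becomes
\be\label{minus}
\gamma^iD_i\upsilon=0,\qquad \gamma^iD_i\vartheta_-+2i\upsilon=0 ,
\ee
where $D$ is the spin connection projected onto each component.

We have $\gamma^iD_i=\gamma_1(D_1+is_1D_2)$. By Appendix A the two components with $s_1=+1$ are sections of $L^{-2}$ (for $\upsilon$) and of $\cA^*$ (for $\vartheta_-$), and on them this operator is $\bar\partial$. The components with $s_1=-1$ take values in the conjugate bundles, where it is $\partial$. Since $L^{-2}$ has negative degree, $\upsilon=0$ for every instanton. The second equation then gives
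\be\label{nminus}
n_-=4h^0(\cA^*),\qquad\text{and for an immersion}\qquad n_-=4(2d+g-1).
\ee

\paragraph{The sector $\Theta_+$.}
Here $\upsilon$ is pure gauge. With $\Pi=\frac12(1-s_2s_3)$, the equation for $\vartheta$ is
\be\label{plus}
\Pi\gamma^i\cD_i\vartheta=0,\qquad \cD=\nabla+i\,e^{a'}\cP_6\gamma_{a'}\cP_6 .
\ee
In the gauge $\Pi\vartheta=\vartheta$ it is the massive Dirac equation $(\Pi\gamma^i\nabla_i+2i)\vartheta=0$, which is elliptic for an immersion. It is better, however, not to fix the gauge.

The connection $\cD$ is flat, and its parallel sections are the six Killing spinors of $CP^3$. Using them as a frame turns $\vartheta$ into a function $\Sigma\to U$ and $\cD$ into $d$. In this frame $\gamma_7=\pm(2Q-1)$ (Appendix A). For tangent directions $\cP_6\gamma_i\cP_6=\gamma_i\Pi$, and therefore
\be\label{dgamma}
d\gamma_7=[\cD,\gamma_7]=2i\,e^i\gamma_i\gamma_7\Pi .
\ee
Now $\gamma_7\Pi=i\gamma_1\gamma_2\Pi$ and $\varepsilon^{ij}\gamma_i\gamma_1\gamma_2=\gamma^j$. Hence
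\be
d(\gamma_7\,d\vartheta)=-2\,\Pi\gamma^j\cD_j\vartheta\;e^1\wedge e^2 .
\ee

By \eqref{dgamma} the gauge directions $\ker\Pi$ form the kernel of $dQ$. By \eqref{second} and its conjugate, this kernel is $\cA\oplus\bar\cA$. The massive equation is thus equivalent to
\be\label{closed}
d\,(Q\,d\vartheta)=0,\qquad \vartheta\sim\vartheta+\text{sections of }\cA\oplus\bar\cA .
\ee
The induced metric has dropped out. By continuity, \eqref{closed} also holds at branch points.

\subsection{The general solution}

Let $X$ be the space of smooth functions $\vartheta:\Sigma\to U$ such that $d\vartheta$ takes values in $\cH$. Every element of $X$ or of $\bar X$ solves \eqref{closed}. We first describe $X$ algebraically.

Regard $\vartheta$ as the two-form $\omega_\vartheta(w,w')=\langle\vartheta,w\wedge w'\rangle$ on $\C^4$. Then $\cH$ consists of the forms annihilated by $Z$, and $\cA$ of those annihilated by both $Z$ and $Y$. Put $p=\omega_\vartheta(Z,\cdot)$, a covector whose four components are sections of $L$. The condition $d\vartheta\in\cH$ reads $dp=\omega_\vartheta(dZ,\cdot)$. In other words, $p$ is holomorphic and $p'=\omega_\vartheta(Z',\cdot)$. Thus $p$ belongs to the finite-dimensional space
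\be\label{K}
\cK=\big\{p\in H^0(L)^{\oplus4}\;:\;p\cdot Z=0,\quad p'\cdot Z'=0,\quad p'=O(z^b)\text{ at each branch point}\big\}.
\ee
The last condition is imposed in the normalization \eqref{branch}.

Conversely, take $p\in\cK$ and set $q=z^{-b}p'$ locally. Then $p\cdot Z=0$ and $q\cdot Y=0$, and differentiating the first relation gives $p\cdot Y+q\cdot Z=0$. These are exactly the conditions for a two-form with $\omega_\vartheta(Z,\cdot)=p$ and $\omega_\vartheta(Y,\cdot)=q$ to exist. This form is unique modulo $\cA$, and its class in $U/\cA$ is holomorphic. Local choices can be patched with a partition of unity, so
\be\label{XK}
\cK\;\simeq\;X/\{\text{sections of }\cA\}.
\ee

The remaining solutions are detected by their periods. Let $\Lambda\subset H^1(\Sigma,U)$ be the space of de~Rham classes of closed $\cH$-valued one-forms, and set
\be
\mu=\dim(\Lambda\cap\bar\Lambda).
\ee
Clearly $\mu=0$ for $g=0$.

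If $\vartheta$ solves \eqref{closed}, then $Qd\vartheta$ and $(1-Q)d\vartheta$ are closed. They take values in $\cH$ and $\bar\cH$ and have opposite classes, so $[Qd\vartheta]\in\Lambda\cap\bar\Lambda$. Every class in the intersection occurs in this way, because the difference of its $\cH$-valued and $\bar\cH$-valued representatives is exact. The class vanishes if and only if $\vartheta\in X+\bar X$.

The intersection $X\cap\bar X$ consists of the six constants. Since $\cA\cap\bar\cA=0$, the space $X+\bar X$ modulo gauge transformations has dimension $2\dim\cK-6$. We conclude that
\be\label{nplus}
n_+=2\,(2\dim\cK-6+\mu),
\ee
and for every holomorphic instanton
\be\label{master}
\boxed{\;n_F=4\dim\cK-12+2\mu+4h^0(\cA^*)\;}
\ee

Suppose that the map does not cover a line. Then no non-zero constant is a section of $\cA$, so $\dim\cK\geq6$ and $n_+\geq12$. The remark at the end of Section 3 gives $h^0(\cA^*)\ge3$. Hence $n_F\ge24$.

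\subsection{Plane curves and multiply wrapped lines}\label{plane}

Let the curve lie in a plane, which we may take to be $Z^4=0$. The projector $Q$ preserves the splitting $U=\Lambda^2\C^3\oplus(v_4\wedge\C^3)$. Conjugation exchanges the two summands, so it suffices to solve \eqref{closed} in the first. We identify its elements with covectors $u$ on $\C^3$. Those in $\cH$ satisfy $u\cdot Z=0$, and
\be
(1-Q)\,du=\bar\phi\,\bar Z,\qquad \bar\phi=\frac{du\cdot Z}{|Z|^2}.
\ee

Equation \eqref{closed} says that $\phi Z$ is closed. The component of this condition along $Z'$ shows that $\phi$ has type $(1,0)$. Stokes' theorem then gives
\be
0=\int du\wedge\phi Z=\int|Z|^2\,\bar\phi\wedge\phi ,
\ee
so $\phi=0$. The solutions are therefore those with $du\cdot Z=0$. Equivalently,
\be\label{uf}
u\cdot Z=f,\qquad u\cdot Z'=f',\qquad f\in H^0(L).
\ee

For an immersion, every $f$ determines a solution $u_f$ up to the gauge direction $Z\times Z'$. Thus, at any genus,
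\be\label{planar}
n_+=4h^0(L)\qquad\text{for an immersed plane curve.}
\ee

For a cover of the line $Z^3=Z^4=0$, the component $u_3$ is pure gauge. The components $u_1,u_2$ are holomorphic by \eqref{uf}, and hence constant. This gives $n_+=8$. The bundle $\cA$ is trivial, so $n_-=4$. The count $12=8+4$ of \cite{CSW} therefore holds for every cover of a line.

\subsection{Immersed spheres}

We now prove \eqref{main}. Let $Z(z)$ define an immersion of degree $d$. Then $a=Z\wedge Z'$ is a nowhere vanishing polynomial of degree $2d-2$, and $\cA\simeq\mathcal O(2-2d)$.

The numerator of $G$ is $\langle a(x),a(y)\rangle$. It is symmetric in $x,y$ and has the expansion
\be\label{wronsk}
\langle a(x),a(y)\rangle=\tfrac1{12}(x-y)^4\det(Z,Z',Z'',Z''')(x)+O\big((x-y)^5\big).
\ee
So $G$ vanishes for $d\le2$. For $d\ge3$ it is an antisymmetric polynomial of degree at most $2d-5$ in each variable, and its coefficients form a $(2d-4)\times(2d-4)$ antisymmetric matrix. For $d=1$, formula \eqref{main} is the result of the last subsection, so we assume $d\ge2$.

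Let $\mathcal S$ be the space of holomorphic sections $\sigma$ of $(U/\cA)\otimes\mathcal O(1)$ which satisfy
\be\label{S}
\langle a,\sigma''\rangle=0 .
\ee
This condition does not depend on the local holomorphic representative of $\sigma$, since the second derivative of a section of $\cA$ lies in $\cA^\perp$. We compute $\dim\mathcal S$ in two ways.

\paragraph{First computation.}
By \eqref{XK}, $\cK$ is the space of holomorphic sections of $U/\cA$ whose local representatives satisfy $\vartheta'\in\cH$. We claim that
\be\label{pair}
(\vartheta_0,\vartheta_1)\;\mapsto\;\sigma=\vartheta_0+z\vartheta_1
\ee
is an isomorphism $\cK\oplus\cK\to\mathcal S$.

The image lies in $\mathcal S$. Indeed $\sigma'-\vartheta_1\in\cH$, so $\sigma''\in\cA^\perp$.

The map is injective, even locally. If $\sigma\in\cA$, then $\sigma'\in\cH$ and hence $\vartheta_1\in\cH$. Since also $\vartheta_1'\in\cH$, eq.~\eqref{iso} gives $\vartheta_1\in\cA$, and then $\vartheta_0\in\cA$.

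The map is locally surjective. Given \eqref{S}, eq.~\eqref{iso} provides a local holomorphic section $h$ of $\cH$ with $\sigma''+h'\in\cH$. Put $\vartheta_1=\sigma'+h$ and $\vartheta_0=\sigma-z\vartheta_1$. Then $\vartheta_1'\in\cH$ and $\vartheta_0'=-h-z\vartheta_1'\in\cH$.

The same argument applies near infinity, in the coordinate $w=1/z$. There the section is $w\sigma=\vartheta_1+w\vartheta_0$, and $\partial_w^2(w\sigma)=z^3\sigma''$. By local injectivity the local solutions agree on overlaps. This proves the claim, so $\dim\mathcal S=2\dim\cK$.

\paragraph{Second computation.}
The bundle $\cA\otimes\mathcal O(1)\simeq\mathcal O(3-2d)$ has $h^0=0$ and $h^1=2d-4$. Hence $(U/\cA)\otimes\mathcal O(1)$ has $12+(2d-4)$ independent sections. Choose distinct finite points $y_1,\dots,y_{2d-4}$ and consider
\be\label{ansatz}
\sigma(z)=u_0+zu_1+\sum_j\frac{c_j\,a(y_j)}{z-y_j},\qquad u_0,u_1\in U,\quad c_j\in\C .
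\ee
These are regular modulo $\cA$.

Suppose that one of them equals $r(z)a(z)$. Then the rational function $r$ has at most $2d-4$ poles and a zero of order at least $2d-3$ at infinity, so $r=0$. Thus \eqref{ansatz} represents each section exactly once. Substituting it into \eqref{S} gives
\be
\sum_jc_j\,G(z,y_j)=0 .
\ee
The Vandermonde matrix of the $y_j$ is invertible, so this imposes $\rank G$ conditions. Therefore $\dim\mathcal S=2d+8-\rank G$.

\medskip
Comparing the two computations and using \eqref{nplus} and \eqref{nminus}, we find
\be
n_+=4d+4-2\rank G,\qquad n_-=8d-4 .
\ee
Their sum is \eqref{main}. In particular, for $d\geq2$,
\be
8d+8\;\le\; n_F\;\le\;12d .
\ee
By \eqref{wronsk} and \eqref{planar}, the upper bound is attained exactly by plane curves.

The lower bound is attained in every degree. For $d=2$ the two bounds coincide. For $d\geq 3$ take the immersion $Z=(1,z,z^m,z^{m+1})$ with $m=d-1$, for which
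\be
G=\frac{(x^m-y^m)^2-m^2(xy)^{m-1}(x-y)^2}{(x-y)^3}.
\ee
This is homogeneous of degree $2m-3$, so its matrix is antidiagonal. Expanding in $x/y$, the coefficient of $x^jy^{2m-3-j}$ is $-\frac12(j+1)(j+2)$ for $0\le j\le m-2$. Antisymmetry gives the other antidiagonal entries, and none of them vanishes.

For $d\ge3$, $\Pf G$ is therefore a non-zero polynomial of degree $d-2$ in the $4\times4$ minors of the coefficients of $Z$. Its zero set is a non-empty hypersurface. The $Z$ which fail to define an immersion of degree $d$ have codimension at least two, because $Z\wedge Z'=0$ imposes three conditions at a given point. So the general point of each component of the hypersurface is an immersed instanton with more than $8d+8$ zero modes.

The jump does not require a plane or singular curve. For the smooth embedded quartic
\be
Z=(1+z^3,\,z,\,z^2,\,z^4)\qquad\text{one finds}\qquad G=x^2(2-y^3)-y^2(2-x^3).
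\ee
This has rank two, so $n_F=44$ instead of the generic $40$. The additional solution of \eqref{K} is $p=(0,-4z^3,3z^2,1)$.

There is an independent check on these formulas. For the line, the conic and the twisted cubic they give $n_+/2=4,6,6$. The spaces of infinitesimal associative deformations found in \cite{Kawai,Moore} have dimensions $12,22,30$. They exceed the $8d$ holomorphic deformations by exactly these numbers.

\subsection{Higher genus}\label{higher}

Fix $g\geq0$ and $d\ge g+2$, and consider all immersions $(\Sigma,L,Z)$ with $H^1(L)=0$. They are parametrized by a connected complex manifold, which is a dense open set in a vector bundle over the non-special part of the universal Picard variety of marked surfaces.

The gauge-fixed operator \eqref{plus} is elliptic and depends real-analytically on the parameters. Its kernel therefore has minimal dimension outside a proper real-analytic subset. We have shown that $n_+\ge12$, so a single example with $n_+=12$ fixes the generic value. Such an example is constructed for every $g$ and $d\geq g+2$ in Appendix B.

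Outside a proper real-analytic subset we thus have $\dim\cK=6$ and $\mu=0$. The only zero modes of $\Theta_+$ are then the Killing spinors, and
\be
n_F=12+4(2d+g-1)=8d+4g+8 .
\ee
Comparison with \eqref{nB} gives $n_F-n_B=4g+4$.

\subsection{Zero modes and unbroken supersymmetry}

At the position of the instanton in $AdS_4$, a supersymmetry parameter is an arbitrary $AdS_4$ spinor tensored with a constant $u\in U$. It is unbroken if $\Gamma=1$ on it at every point of $\Sigma$. Recall that $\Gamma=\gamma^5s_2s_3$, and that $s_2s_3=1$ precisely on $\cA\oplus\bar\cA$. The number of unbroken supersymmetries is therefore $2\dim U_++2\dim U_-$, where
\be
U_+=\{u:\ u\in\cA\oplus\bar\cA\ \text{everywhere}\},\qquad
U_-=\{u:\ u\perp\cA\oplus\bar\cA\ \text{everywhere}\}.
\ee
For a cover of a line $\cA$ is constant. The two dimensions are then $2$ and $4$, and twelve supersymmetries survive.

Now assume that the map does not cover a line. Write $u\in U_+$ as $\alpha+\tilde\alpha$, with $\alpha\in\cA$ and $\tilde\alpha\in\bar\cA$. Then $d\alpha\in\cH$ and $d\tilde\alpha\in\bar\cH$ add up to zero, so $\alpha$ and $\tilde\alpha$ are constant. Since $\cA$ is not constant, $u=0$. Thus $U_+=0$.

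The space $U_-$ is invariant under conjugation, so it is spanned by real vectors. For a real $u\neq0$ there is a unitary basis in which $u\propto v_1\wedge v_2+v_3\wedge v_4$. The condition $u\in U_-$ becomes
\be\label{contact}
Z^1dZ^2-Z^2dZ^1+Z^3dZ^4-Z^4dZ^3=0 .
\ee
It says that the curve is horizontal for the twistor fibration $CP^3\to S^4$ defined by $u$.

Suppose that $U_-$ contained two orthonormal real vectors $u_1,u_2$. The null vectors $u_1\pm iu_2$ are decomposable, and in a suitable unitary basis they are proportional to $v_1\wedge v_2$ and $v_3\wedge v_4$. Then $Z^1dZ^2-Z^2dZ^1$ and $Z^3dZ^4-Z^4dZ^3$ would vanish separately, and the curve would lie in a line.

Hence $\dim U_-\le1$. The instanton preserves two supersymmetries if it satisfies \eqref{contact} in some unitary basis, and none otherwise.

Both cases occur. Horizontal curves exist at every genus \cite{Bryant}. Rational examples of each degree $d\geq3$ are $Z=(1,cz,cz^{d-1},z^d)$ with $c^2=d/(d-2)$. On the other hand, the tangent lines of a plane curve other than a line span $\Lambda^2\C^3$. Such a curve has $U_-=0$ and breaks all supersymmetry.

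Each broken supersymmetry generates one zero mode. These account for all twelve modes of a cover of a line, and for all twenty-four modes of a conic. An immersed sphere of degree $d\geq3$ has $n_F\ge32$, so it always has zero modes which are not generated by any supersymmetry.

\section{Summary and Discussion}

We have solved the linearized fermionic equations on an arbitrary holomorphic instanton. The fields $\upsilon$ never have zero modes, and the massless fermions are counted by $h^0(\cA^*)$. The massive fermions are governed by the linear conditions \eqref{K} and, at positive genus, by a period condition. The main cases are as follows, where ``generic'' is meant as in Section~\ref{higher}.

\begin{center}
\begin{tabular}{l|c|c}
instanton & $n_F$ & unbroken supersymmetries\\ \hline
any cover of a line & $12$ & $12$\\
immersed sphere, $d\ge2$ & $12d-2\rank G$ & $2$ if horizontal, else $0$\\
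immersed plane curve, $d\geq2$ & $4h^0(L)+8d+4g-4$ & $0$\\
generic curve, $d\ge g+2$ & $8d+4g+8$ & $0$
\end{tabular}
\end{center}

Holomorphy in $CP^3$ thus does not imply supersymmetry, and the 1/2 BPS property found in \cite{CSW} characterizes the covers of a line. The balance of zero modes is also special to the line: every immersed sphere of degree $d\geq 2$ has $n_F-n_B\ge4$. The prescription of \cite{GPM,Tseytlin}, which lifts bosonic and fermionic zero modes in pairs, cannot be carried over to these curves unchanged.

Our analysis is confined to the quadratic action. We have not determined which of the modes unrelated to supersymmetry survive the quartic couplings, and we make no claim about the contribution of these instantons to the free energy. At positive genus we have evaluated $\mu$ only for generic curves and plane curves. It would be interesting to describe the locus $\mu>0$, and to find out how $\Pf G$ enters the one-loop measure.

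\appendix
\section{Spinors and Killing spinors on $CP^3$}

We use the conventions of \cite{CSW}: $\gamma_7=i\gamma_1\cdots\gamma_6$, and $\cP_6=\frac18(6-J)$ with $J=-iJ_{a'b'}\gamma^{a'b'}\gamma_7$. In a unitary frame
\be
\gamma_7=s_1s_2s_3,\qquad J=2(s_1s_2+s_2s_3+s_3s_1).
\ee
So $J=6$ when the three $s_j$ are equal, and $J=-2$ otherwise.

The spinor bundle of $CP^3$ is $\Lambda^\bullet T^{1,0}\otimes\mathcal O(-2)$. The state $(s_1,s_2,s_3)=(+,+,+)$ is annihilated by $\gamma_{2j-1}+i\gamma_{2j}$ and spans $\mathcal O(-2)$. Reversing $s_j$ tensors it with the $j$-th holomorphic direction.

Along the curve, the holomorphic tangent direction is the line bundle $L^2\otimes\cA$. The quotient $N$ of $T^{1,0}$ by it has $\Lambda^2N=L^2\otimes\cA^*$. Hence the states $(+,+,+)$ and $(+,-,-)$ span $L^{-2}$ and $\cA^*$ respectively, and the opposite states span the conjugate bundles. Since $CP^3$ is K\"ahler, the projected spin connections are the Chern connections of these bundles.

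The connection $\cD$ is flat on the image of $\cP_6$ \cite{NP}, so its parallel sections form a six-dimensional representation of $SU(4)$. Evaluation at a point identifies this representation with $\mathbf3\oplus\bar{\mathbf3}$ of the isotropy group. There are no $SU(3)$ singlets, so the representation is $U=\Lambda^2\C^4$. The eigenspaces of $\gamma_7$ at $[Z]$ are its two inequivalent irreducible summands, namely $Z\wedge\C^4$ and its conjugate. This gives $\gamma_7=\pm(2Q-1)$.

\section{Curves whose only massive zero modes are Killing spinors}

For each $g\ge0$ and $d\ge g+2$ we construct an immersion with $H^1(L)=0$ and $n_+=12$. It is a small deformation of a suitable plane curve.

\subsection{Moving a curve out of a plane}

For an immersed plane curve, the solutions $u_f$ of \eqref{uf} define a trilinear form on $H^0(L)$,
\be\label{cubic}
C(f_1,f_2,f_3)=\int_\Sigma\det(u_{f_1},du_{f_2},du_{f_3}).
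\ee
It is symmetric by Stokes' theorem. It does not depend on the choice of the $u_f$, because $Z\times Z'$, $du_{f_2}$ and $du_{f_3}$ all annihilate $Z$. It vanishes if one argument is a linear combination of $Z^1,Z^2,Z^3$, since $u_f$ can then be taken constant. So $C$ descends to $W=H^0(L)/\operatorname{span}(Z^1,Z^2,Z^3)$.

\medskip\noindent
\emph{Suppose that $C(t,\cdot,\cdot)$ is non-degenerate on $W$ for some $t\in H^0(L)$. Then the curve $Z_\epsilon=Z+\epsilon\,t\,v_4$ has $n_+=12$ for all small real $\epsilon\neq0$.}

\medskip
To prove this, note that the solutions of \eqref{closed} form the kernel of the bilinear form
\be
B_\epsilon(\vartheta,\chi)=\int\langle Q_\epsilon\,d\vartheta\wedge d\chi\rangle .
\ee
This form is symmetric, because $\cH$ and $\bar\cH$ are isotropic and $\int\langle d\vartheta\wedge d\chi\rangle=0$.

Suppose that there are additional solutions for a sequence of non-zero $\epsilon_n\to0$. Choose gauge-fixed solutions $\vartheta_n$ of unit $L^2$ norm which are orthogonal to the gauge-fixed Killing spinors. By ellipticity, a subsequence converges smoothly to a solution $\vartheta_\infty\neq0$ at $\epsilon=0$, again orthogonal to the Killing spinors.

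For any solution $\chi$ at $\epsilon=0$, both $B_{\epsilon_n}(\vartheta_n,\chi)$ and $B_0(\vartheta_n,\chi)$ vanish. Dividing their difference by $\epsilon_n$ and taking the limit gives
\be\label{first}
\dot B(\vartheta_\infty,\chi)=0 ,
\ee
where the dot denotes $\partial_\epsilon$ at $\epsilon=0$.

By Section~\ref{plane}, the solutions at $\epsilon=0$ are spanned by the $u_f$ and their conjugates. The operator $\dot Q$ exchanges $\cH$ and $\bar\cH$, so $\dot B(u_{f_1},\bar u_{f_2})=0$.

For the diagonal block, write $du_{f_k}=Z\times w_k$ locally, with $\C^3$-valued one-forms $w_k$. We have $\dot Q(Z\wedge w)=(1-Q)(t\,v_4\wedge w)$ and $\det(u_t,Z\times w_1,Z\times w_2)=t\det(Z,w_1,w_2)$. Up to a fixed sign, therefore,
\be
\dot B(u_{f_1},u_{f_2})=\int t\,\det(Z,w_1,w_2)=C(t,f_1,f_2).
\ee
The block of the conjugate modes is minus the complex conjugate of this one. Non-degeneracy and \eqref{first} now force $\vartheta_\infty$ to be a Killing spinor, which is a contradiction.

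\subsection{A rational plane curve}

Let $m=d-g-1\ge1$, and take distinct real numbers $q_1,\dots,q_m$. The curve
\be\label{rat}
Z=(1,z,y),\qquad y=\sum_{i=1}^m\frac1{z-q_i},
\ee
is an immersion of degree $d-g$. The space $W$ consists of the functions $f=\sum_i\tau_i/(z-q_i)$, modulo a common shift of the $\tau_i$.

The general solution of \eqref{uf} is
\be
u_3=\varphi,\qquad u_2=f'-\varphi y',\qquad u_1=f-zu_2-y\varphi .
\ee
We take $\varphi=f'/y'$ near each $q_i$ and cut it off smoothly to zero in a small annulus. Then $u$ is smooth everywhere, including the points $q_i$ and $\infty$.

Using $du_1=-z\,du_2-y\,d\varphi$ and Stokes' theorem,
\be
C(f,f,f)=6\int u_3\,du_1\wedge du_2=-\int_{\rm annuli}d\big[y\,(3\varphi^2f''-2\varphi^3y'')\,dz\big].
\ee
On the inner boundaries $f'=\varphi y'$, so the expression in square brackets equals $y\,(\varphi^3y')'dz$. An integration by parts gives
\be
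C(f,f,f)=-\sum_i\oint_{q_i}\frac{f'^{\,3}}{y'}\,dz .
\ee
The residue at $q_i$ is $2\sum_{j\ne i}(\tau_i^3-3\tau_i^2\tau_j)/(q_i-q_j)^3$. Summing over $i$,
\be
C(f,f,f)=-4\pi i\sum_{i<j}\Big(\frac{\tau_i-\tau_j}{q_i-q_j}\Big)^3 .
\ee

Now choose $t=\sum_iq_i/(z-q_i)$. Then
\be
C(t,f,f)=-4\pi i\sum_{i<j}\frac{(\tau_i-\tau_j)^2}{(q_i-q_j)^2}.
\ee
The sum is a real quadratic form which is positive definite modulo common shifts. So $C(t,\cdot,\cdot)$ is non-degenerate on $W$.

\subsection{Adding handles}

Take $g$ general lines in the plane, and glue each of them to the curve \eqref{rat} at two of its transverse intersection points. The result is a nodal curve $\Sigma_0$ of arithmetic genus $g$, with a map to the plane of degree $d$. Let $L_0$ be the pullback of $\mathcal O(1)$. A section on the rational curve \eqref{rat} extends uniquely over each line. Hence $h^0(L_0)=d-g+1$ and $H^1(L_0)=0$.

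Smooth the nodes in a one-parameter family $\Sigma_\lambda$, given near each node by $\xi\eta=\lambda$. Extend $L_0$ over the family by extending a divisor supported at smooth points. Since $H^1(L_0)=0$, we have $H^1(L_\lambda)=0$ for small $\lambda$, and every section of $L_0$ extends over the family. In particular $Z$ and $t$ extend.

The two branches at a node are transverse, so the map $(\xi,\eta)\mapsto[Z]$ is a local biholomorphism to the plane. It follows that $\Sigma_\lambda$ is immersed for small $\lambda\ne0$. It also follows that, near a node, any section $f$ equals $F(Z)$ for a holomorphic function $F$ which is homogeneous of degree one.

Near the nodes we choose $u_f=\partial F/\partial Z$, which satisfies \eqref{uf}. Elsewhere we choose $u_f$ to depend smoothly on $\lambda$, and we patch these choices with a partition of unity. Since $u_f$ is holomorphic near the nodes, the integrand of \eqref{cubic} vanishes identically there.

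As $\lambda\to0$, the form $C$ therefore tends to the sum of the forms of the components of $\Sigma_0$. The lines contribute zero, because every section on a line is linear in $Z$. So the limit is the form computed in the previous subsection, and $C(t,\cdot,\cdot)$ remains non-degenerate on $W$ for small $\lambda\neq 0$.

Applying the criterion of Section B.1 to $\Sigma_\lambda$ gives an immersion of genus $g$ and degree $d$ with $H^1(L)=0$ and $n_+=12$. This completes the proof of \eqref{generic}.

\end{document}
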